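\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\begin{document}
\title{Complete Anderson localization in a wire with dipole disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Random dipoles in an insulator create on a nearby wire a potential whose
correlator decays as $1/k$. We prove, without perturbation theory, that this
potential localizes all states exponentially and prevents wave packets from
spreading. The result holds at any strength of the disorder, for any finite
cross section, and with an arbitrary bounded additional potential. The dipole
moments may take only two values. The states of a continuous wire are also
localized at all energies. For a chain we find the exact localization length
in the limit of remote dipoles at fixed variance of the potential. It is
finite, although the second-order formula diverges.
\end{abstract}
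\maketitle

Izrailev and Krokhin \cite{IK} found that, to second order in the disorder,
suitable correlations make the inverse localization length of a chain vanish
in a part of the band. Flambaum and Sokolov \cite{FS} asked whether naturally
occurring correlations can do the same. They considered the field of random
dipoles in the surrounding insulator and concluded that it is unlikely to
destroy localization. Their argument uses the second-order term for a single
tight-binding chain. This term tends to zero when the dipoles are moved away
from the chain at fixed variance of the potential, and they left open the role
of higher orders and of departures from the tight-binding model. Here we prove
localization for the full problem and calculate the limit in which the
second-order term disappears.

The known theorems do not cover this model. Localization at any disorder has
been proved for chains and strips with independent site energies
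\cite{CKM,MS}, for independent energies added to an arbitrary bounded potential
on a chain \cite{GK}, and for potentials with a finite range of dependence
\cite{DGK}. For a correlated chain one obtains pure point spectrum if the
energies of a few sites keep a probability density after all the others are
fixed \cite{Simon}. This applies to a Gaussian version of the model, but it
does not control the dynamics, and we know of no such property for discrete
dipoles. Correlated Gaussian potentials \cite{DK91,FLM} and impurities with
summable power-law tails \cite{KSS,Ch} have been treated at strong disorder or
near the edges of the spectrum. The closest work is that of Chulaevsky
\cite{Ch}, who allows two-valued amplitudes and proves localization in these
regimes for a positive, summable, piecewise constant impurity potential. The
dipole potential changes sign, and neither it nor the resulting correlator is
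summable. Our proof makes use of this slow decay: it produces long potential
barriers much more often than short-range disorder does.

Let the wire be directed along ${\bf e}_1$ and have period 1. It consists of
slices labeled by $n\in\mathbb Z$, each containing $m$ sites. The Hamiltonian
is
\begin{equation}\label{H}
H=H_0+U,\qquad
U({\bf r})=\sum_j\frac{{\bf d}_j\cdot({\bf R}_j-{\bf r})}{|{\bf R}_j-{\bf r}|^3},
\end{equation}
where the electron charge is included in the moments ${\bf d}_j$. Here $H_0$
is any nonrandom bounded Hermitian operator that connects only sites of the
same or of adjacent slices. It need not be periodic, and may contain a magnetic
field and any bounded potential. Hopping of any finite range is reduced to this
case by taking a longer period.

Divide space into unit cells with centers ${\bf b}\in\mathbb Z^3$. Let
$U_{\bf b}$ be the potential of the dipoles of one cell, ${\bf p}_{\bf b}$ the
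sum of their moments, and $M_{\bf b}$ the sum of the moduli of their moments.
We make two assumptions.
\begin{itemize}
\item[(a)] The cells are independent, and the dipoles stay at least a fixed
positive distance from the sites. For given positions the moments have zero
mean. For some $\kappa>0$ the averages $\langle e^{\kappa M_{\bf b}}\rangle$
are bounded uniformly in ${\bf b}$.
\item[(b)] The cells of some half-space $b_3\ge z_0$ are identically
distributed, and the component of their ${\bf p}_{\bf b}$ transverse to the
wire is not almost surely zero.
\end{itemize}
The wire may thus lie inside the insulator or on its surface. One example is a
Poisson gas of isotropically oriented dipoles of fixed modulus outside a tube
of diameter $d_0$, which is the geometry of \cite{FS}. Another is a lattice of
dipoles $\pm{\bf d}$, with ${\bf d}$ not parallel to the wire. The series
$U=\sum U_{\bf b}$ converges with probability one, since its terms are
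independent, have zero mean and have summable variances.

We write $\|\psi\|_I$ for the norm of $\psi$ on a set $I$ of slices, and $H_I$
for the restriction of $H$ to $I$. Our main result is the following.

{\em Under assumptions (a) and (b) there is a nonrandom $\gamma_0>0$, which
depends on $H_0$ only through $\|H_0\|$, such that with probability one:
\begin{itemize}
\item[(A)] For all real $E$ at once, every solution of $H\psi=E\psi$ with
$\|\psi\|_n=O(e^{\gamma_0|n|})$ obeys $\|\psi\|_n=O(e^{-\gamma_0|n|})$. The
spectrum of $H$ is pure point, and all eigenfunctions decay at least at the
rate $\gamma_0$.
\item[(B)] For every fixed site ${\bf r}'$, and for ${\bf r}$ in slice $n$,
$\sup_t|(e^{-itH})_{{\bf r}{\bf r}'}|=O(e^{-\gamma_0|n|})$.
\end{itemize}
Moreover, for every $p$,}
\begin{equation}\label{dyn}
\Big\langle\sup_t\big|(e^{-itH})_{{\bf r}{\bf r}'}\big|\Big\rangle
\le C_p\,(1+|{\bf r}-{\bf r}'|)^{-p}.
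\end{equation}

We first estimate the probability of a barrier and that of a resonance between
two pieces of the wire, and then derive the decay from these two estimates.
Below, $c$ and $C$ are positive constants which do not depend on the position,
the energy or the length scales.

We need a bound on the field $U_B$ of an arbitrary set $B$ of cells lying at a
distance at least $R\ge0$ from a site ${\bf r}$. By (a), the variables
$Y_{\bf b}=(1+|{\bf b}-{\bf r}|)^2U_{\bf b}({\bf r})$ have zero mean and obey
$|Y_{\bf b}|\le CM_{\bf b}$. Hence
$\langle e^{\tau Y_{\bf b}}\rangle\le e^{C\tau^2}$ for $|\tau|\le c$. We
multiply these inequalities with
$\tau=\pm c\sqrt{1+R}\,(1+|{\bf b}-{\bf r}|)^{-2}$ and use
$\sum_B(1+|{\bf b}-{\bf r}|)^{-4}\le C/(1+R)$. This gives
\begin{equation}\label{tail}
\big\langle e^{c\sqrt{1+R}\,|U_B({\bf r})|}\big\rangle\le C,\qquad
\Pr\{|U_B({\bf r})|>u\}\le Ce^{-cu\sqrt{1+R}}.
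\end{equation}
In particular, (\ref{tail}) bounds $U-U^R$, where $U^R({\bf r})$ is the
potential of the cells with $|{\bf b}-{\bf r}|\le R$.

Now fix a height $h>0$. We show that for all large $s$
\begin{equation}\label{bar}
\Pr\{U\ge h\ \text{on $2s+1$ given consecutive slices}\}
\ge\exp\big(-Cs/\sqrt{\ln s}\,\big),
\end{equation}
and that the same holds for $U\le-h$. What matters is that the exponent is
$o(s)$. This reflects the logarithmic divergence of the sum of the correlator.
For Gaussian processes the effect is known, together with the exact order of
the exponent \cite{DM}. For dipoles we argue as follows.

Let the slices be $|n|\le s$, and put $\lambda=\ln s$, $K=\lambda^{1/4}$ and
${\bm\beta}=(0,b_2,b_3)$. Call a cell {\em inner} if
$|{\bm\beta}|\le\lambda^4$ and $|b_1|\le2s$, and {\em outer} otherwise. The
outer cells will raise the potential to about $2K$, and the inner cells will
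change it by at most $K+1$.

By (b) there is a function $f$ of the contents of a cell in the half-space such
that $|f|\le1$, $\langle f\rangle=0$, and the vector
${\bf v}=\langle f{\bf p}\rangle$ has a nonzero transverse part. For instance,
take half the sign of a nonvanishing transverse component of ${\bf p}$ and
subtract its mean. Let $A$ be the set of ${\bm\beta}$ with
$\lambda^4<|{\bm\beta}|\le s$ and $b_3\ge z_0$. Define
\begin{equation}
g({\bm\beta})=\frac{{\bf v}\cdot{\bm\beta}}{|{\bm\beta}|^2},\qquad
G=\sum_{{\bm\beta}\in A}g({\bm\beta})^2\ge c\lambda,\qquad
t_{\bf b}=\frac KG\,g({\bm\beta}).
\end{equation}
For each cell with ${\bm\beta}\in A$ and $|b_1|\le2s$, multiply its
distribution by $1+t_{\bf b}f$. For large $s$ we have $|t_{\bf b}|\le1$, so
this defines a new probability distribution $\Pr'$. Its density with respect to
the old one has mean square at most
\begin{equation}\label{cost}
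\exp\Big(\sum t_{\bf b}^2\Big)=\exp\big[(4s+1)K^2/G\big]
\le\exp\big(Cs/\sqrt\lambda\big).
\end{equation}
The new mean of $U_{\bf b}$ at a site of slice $n$ is
\[
t_{\bf b}\langle fU_{\bf b}\rangle=t_{\bf b}\left[
\frac{{\bf v}\cdot({\bf b}-n{\bf e}_1)}{|{\bf b}-n{\bf e}_1|^3}
+O\big(|{\bf b}-n{\bf e}_1|^{-3}\big)\right].
\]
The sum of the bracket over all integers $b_1$ is
$2g({\bm\beta})+O(|{\bm\beta}|^{-2})$, because the term with $v_1$ is odd in
$b_1-n$ and $\int(x^2+\beta^2)^{-3/2}dx=2/\beta^2$. The terms with $|b_1|>2s$
contribute $O(1/s)$. Summing over $A$, we find that the new mean of the outer
potential is
\begin{equation}
\frac KG\,\big[2G+O(1)\big]=2K+o(1)
\end{equation}
at all sites with $|n|\le s$. The bound (\ref{tail}) applies also to the
deviations from this mean under $\Pr'$, with $R\ge\lambda^4/2$. The probability
that one of these deviations exceeds 1 is at most $Cse^{-c\lambda^2}\to0$. The
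event that the outer potential is at least $2K-2$ on all our slices therefore
has $\Pr'\ge1/2$. By the Schwarz inequality and (\ref{cost}), its original
probability is at least $\frac14\exp(-Cs/\sqrt\lambda)$.

For the inner cells we use the Lov\'asz local lemma \cite{AS} in the following
form. Suppose that each of $k$ events has probability at most
$1/[e(\Delta+1)]$ and is independent of the family of all the others, apart
from at most $\Delta$ of them. Then none of the events occurs with probability
at least $(1+1/\Delta)^{-k}\ge e^{-k/\Delta}$. For $|n|\le2s$, let $F_n$ be the
event that either some inner cell with $b_1=n$ has $M_{\bf b}>\lambda$, or the
inner cells with $|b_1-n|\le\lambda^{10}$ produce a potential of modulus larger
than $K$ somewhere in slice $n$. By (a) and (\ref{tail}),
$\Pr(F_n)\le C\exp(-c\lambda^{1/4})$, so the lemma applies with
$\Delta=\lceil4\lambda^{10}\rceil$. If no $F_n$ occurs, the inner cells with
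$|b_1-n|>\lambda^{10}$ add at most
$C\lambda\cdot\lambda^8\cdot\lambda^{-10}<1$ in slice $n$. Thus the inner
potential has modulus at most $K+1$ on all our slices with probability at least
$\exp(-Cs/\lambda^{10})$. The inner and outer cells are independent, and
$K-3\ge h$ for large $s$. This proves (\ref{bar}). Reversing the sign of
$t_{\bf b}$ gives the bound for $U\le-h$.

It follows that barriers whose length is any prescribed multiple of $\ln\ell$
occur within a distance $\ell$. Fix $q\ge100$ and put
\begin{equation}\label{par}
s=\lceil2q\log_2\ell\rceil,\qquad \eta=\ell^{-q}.
\end{equation}
The right side of (\ref{bar}) is then $\ell^{-o(1)}$. Take $R=\sqrt\ell$. In an
interval of $\ell$ slices choose $c\sqrt\ell$ stretches of $2s+1$ slices, at
distances larger than $3R$ from each other. The events that $U^R\ge h+1$ on
these stretches are independent. By (\ref{tail}) and by (\ref{bar}) with height
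$h+2$, each has probability at least $\ell^{-1/4}$ for large $\ell$. Using
(\ref{tail}) once more to return from $U^R$ to $U$, we get for either sign
\begin{equation}\label{many}
\Pr\{\text{a given interval of $\ell$ slices contains no such stretch with }
\pm U\ge h\}\le Ce^{-c\ell^{1/4}}.
\end{equation}

Sufficiently long barriers are known to exclude absolutely continuous spectrum
\cite{SS}. To obtain localization we must also rule out resonant tunneling
through them. Let $I$ and $J$ be two intervals inside a window of $D$ slices,
separated by a gap larger than a suitable constant. We claim that their spectra
obey
\begin{equation}\label{res}
\Pr\{{\rm dist}\,(\sigma(H_I),\sigma(H_J))\le\varepsilon\}
\le CD^2\sqrt\varepsilon
\qquad\text{for }0<\varepsilon\le cD^{-3}.
\end{equation}
The idea that remote impurities smooth the distribution of levels is due to
Chulaevsky \cite{Ch}, and the use of Sperner's theorem follows \cite{Erdos,BK}.
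Here $I$ and $J$ are strongly dependent. We shift one relative to the other by
the almost uniform electric field of very distant dipoles.

Let $J$ lie to the right of $I$, and put the origin in the window. Let
${\bf p}$ and ${\bf p}'$ be the moments of two independent copies of a cell of
the half-space. The support of ${\bf p}-{\bf p}'$ is symmetric and contains a
vector ${\bf w}\ne0$. For a dipole ${\bf w}$ at the point ${\bf r}+{\bf z}$,
the derivative of its potential along the wire at ${\bf r}$ is
\begin{equation}\label{field}
\frac{3z_1({\bf w}\cdot{\bf z})-w_1|{\bf z}|^2}{|{\bf z}|^5}.
\end{equation}
The numerator is a nonzero quadratic form. After a change of the sign of
${\bf w}$, if necessary, it is positive at some unit vector ${\bm\zeta}$ with
$\zeta_3>0$. Choose $\delta<\zeta_3/4$ so that (\ref{field}) stays above a
positive constant when ${\bf z}$ is within $2\delta$ of ${\bm\zeta}$ and the
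moment is within $\delta$ of ${\bf w}$.

Put $R=(3\varepsilon)^{-1/3}$. For $\varepsilon\le cD^{-3}$ the window lies in
the ball $|{\bf r}|\le\delta R$, and the cells with
$|{\bf b}-R{\bm\zeta}|\le\delta R$ lie in the half-space. There are at least
$cR^3$ of these cells. Generate each of them by drawing two independent copies
and selecting one with a fair coin. Call the cell {\em active} if
$|{\bf p}-{\bf p}'-{\bf w}|\le\delta$ and both copies have $M\le M_0$. For a
large constant $M_0$ this has a fixed positive probability. Now fix everything
except the coins of the $\mathcal N$ active cells.

Switching an active cell from its second copy to its first adds to $U$ a
function $u$ with $\partial_1u\ge cR^{-3}$ and $|\nabla u|\le CR^{-3}$ in the
ball $|{\bf r}|\le\delta R$. (The higher multipoles contribute only $O(R^{-4})$
to the gradient.) Since the cross section is bounded, a large enough gap gives
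$\min_Ju-\max_Iu\ge R^{-3}=3\varepsilon$. By the min-max principle each switch
then increases every difference of ordered levels, $E_j(H_J)-E_i(H_I)$, by at
least $3\varepsilon$. For given $i$ and $j$, consider the sets of switched
cells for which this difference lies in $[-\varepsilon,\varepsilon]$. None of
these sets contains another. By Sperner's theorem their number is at most
\begin{equation}\label{sperner}
\binom{\mathcal N}{\lfloor\mathcal N/2\rfloor}
\le\frac{2^{\mathcal N}}{\sqrt{\mathcal N+1}}.
\end{equation}
For a binomial or Poisson variable,
$\langle(\mathcal N+1)^{-1}\rangle\le1/\langle\mathcal N\rangle$. The
probability of a resonance between two given levels is therefore at most
$CR^{-3/2}\le C\sqrt\varepsilon$. Summation over $i$ and $j$ proves
(\ref{res}).

We now combine the two estimates. As in the multiscale analysis of von Dreifus
and Klein \cite{DK89}, we use events that do not refer to the energy. Put
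$h=2\|H_0\|+1$ and take $s$ and $\eta$ from (\ref{par}). A window of at most
$3\ell^4$ slices will be called {\em regular at scale} $\ell$ if
\begin{itemize}
\item[(i)] each interval of $\ell$ slices in it contains $2s+1$ consecutive
slices with $U\ge h$, and $2s+1$ consecutive slices with $U\le-h$;
\item[(ii)] any two intervals in it with a gap of at least $\ell$ have spectra
more than $2\eta$ apart.
\end{itemize}
There are at most $C\ell^{16}$ pairs of intervals, so (\ref{many}) and
(\ref{res}) give
\begin{equation}\label{irr}
\Pr\{\text{a given window is not regular}\}\le C\ell^{24-q/2}.
\end{equation}
The same bound holds with $h$ and $2\eta$ replaced by $h+2$ and $6\eta$.

Call slice $n$ {\em good} at scale $\ell$ and energy $E$ if every solution of
$H\psi=E\psi$ obeys
\begin{equation}\label{good}
\|\psi\|_n\le\ell^{-q/2}\,\|\psi\|_\Lambda,\qquad\Lambda=[n-\ell,n+\ell].
\end{equation}
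For large $\ell$, regular windows have the following property.
\begin{itemize}
\item[(R)] {\em At any real $E$, two slices that are not good, and whose
intervals $\Lambda$ lie in the same regular window, are at most $3\ell$ apart.}
\end{itemize}
Indeed, by (i), on each side of $n$ the interval $\Lambda$ contains $2s+1$
consecutive slices with $|U-E|\ge h$. We use the positive barriers for $E\le0$
and the negative ones for $E>0$. Let $n_-<n<n_+$ be their centers. Inside a
barrier $\psi=(E-U)^{-1}H_0\psi$. The norm of $\psi$ on any interval there is
thus at most half its norm on the interval enlarged by one slice at each end.
Iteration gives $\|\psi\|_{n_\pm}\le2^{-s}\|\psi\|_\Lambda$. The restriction
$\psi_I$ of $\psi$ to the interval $I$ strictly between $n_-$ and $n_+$
therefore satisfies
\begin{equation}\label{quasi}
\|(H_I-E)\psi_I\|\le\|H_0\|\big(\|\psi\|_{n_-}+\|\psi\|_{n_+}\big)
\le h\,\ell^{-2q}\|\psi\|_\Lambda .
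\end{equation}
If ${\rm dist}(E,\sigma(H_I))>\eta$, this implies (\ref{good}). Two slices that
are not good and are more than $3\ell$ apart would thus give two intervals with
a gap of at least $\ell$, each having a level within $\eta$ of $E$. This
contradicts (ii) and proves (R).

The usual multiscale induction needs distant regions to be nearly independent
to high accuracy. We replace it by a counting argument, for which a law of
large numbers is enough. Set $q=100$. Let $\ell$ and $L$ run over the powers of
two with $\ell_0\le\ell\le L$, where $\ell_0$ is a large fixed power of two,
and put $N=L^4$. At scale $\ell$, cut $[-N,N)$ into blocks of $\ell^4$ slices,
and enlarge each block by $\ell$ slices at both ends to form a window. We claim
that, with probability one, for all large $L$:
\begin{itemize}
\item[(W)] {\em The window $[-N-L,N+L]$ is regular at scale $L$, and at each
scale $\ell_0\le\ell\le L$ the fraction of irregular windows is at most
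$\ell^{-3}$.}
\end{itemize}
By (\ref{irr}) the first condition fails with probability at most $CL^{-26}$.
By the Markov inequality the second fails at scale $\ell$ with probability at
most $C\ell^{-23}$. This is sufficient for $\ell>L^{1/200}$.

For the smaller scales take $R=L^2$. By (\ref{tail}), except with probability
$CNe^{-c\sqrt L}$, we have $|U-U^R|\le L^{-1/2}\le\eta$ on $[-2N,2N]$. Call a
window {\em suspect} if $U^R$ violates (i) or (ii) with the parameters $h+1$
and $4\eta$. When $|U-U^R|\le\eta$, every irregular window is suspect, and in
every suspect window $U$ violates (i) or (ii) with $h+2$ and $6\eta$. The mean
fraction of suspect windows is therefore at most
$C\ell^{-26}+CNe^{-c\sqrt L}\le\ell^{-3}/2$. Windows more than $3R$ apart are
suspect independently, so the variance of the fraction is at most
$CR/N=CL^{-2}$. By the Chebyshev inequality the fraction exceeds $\ell^{-3}$
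with probability at most $C\ell^6L^{-2}$. Altogether (W) fails with probability
at most $CL^{-23/200}$. This is summable over the powers of two, and the
Borel--Cantelli lemma proves the claim.

Assume (W) and take any real $E$. By (R), the slices of $[-N,N)$ that are not
good at scale $L$ form a set of diameter at most $3L$, possibly empty. We call
it the {\em core}. For $n$ outside the core, let $\ell(n)\le L$ be the smallest
of our scales at which $n$ is good. By (R) and (W), the number of slices that
are not good at scale $\ell$ is at most
$2N\ell^{-3}+2N\ell^{-4}(3\ell+1)\le10N\ell^{-3}$. Hence
\begin{equation}\label{squares}
\sum_{n\in[-N,N)\setminus{\rm core}}\ell(n)^2
\le2N\ell_0^2+\sum_{\ell\ge\ell_0}(2\ell)^2\,10N\ell^{-3}\le3\ell_0^2N .
\end{equation}

Let $\psi$ be any solution at energy $E$, and let $T=N/100$. Take a slice $n$
with $|n|\le N/2$ and $\|\psi\|_n\ne0$, at a distance larger than $T$ from the
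core. We construct a path $n_0=n,n_1,\dots$ as follows. As long as
$|n_i-n|\le T$, the inequality (\ref{good}) provides a slice $n_{i+1}$ with
\[
|n_{i+1}-n_i|\le\ell(n_i),\qquad\|\psi\|_{n_{i+1}}\ge2\|\psi\|_{n_i}.
\]
The norm increases, so the path never visits a slice twice. After some number
$k$ of steps it first leaves $[n-T,n+T]$, and it is then still inside $[-N,N]$.
The Schwarz inequality and (\ref{squares}) give
\[
T^2\le\Big(\sum_{i<k}\ell(n_i)\Big)^2\le3k\,\ell_0^2N .
\]
The number of steps is therefore at least a fixed multiple of $N$, and
\[
\|\psi\|_n\le2^{-k}\|\psi\|_{n_k}\le e^{-2\gamma_0N}\max_{|j|\le N}\|\psi\|_j,
\qquad\gamma_0=\frac{\ln2}{6\cdot10^4\,\ell_0^2}.
\]

Now fix a slice $n'$. For large $|n|$ choose $N=L^4$ so that $N/32<|n|\le N/2$.
Then $|n-n'|>2T+3L$, and at least one of $n$ and $n'$ is farther than $T$ from
the core. Consequently
\begin{equation}\label{two}
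\min\big(\|\psi\|_n,\|\psi\|_{n'}\big)
\le e^{-2\gamma_0N}\max_{|j|\le N}\|\psi\|_j .
\end{equation}
This holds for all $|n|$ above a threshold that depends on $n'$ and on the
configuration of the dipoles, but not on $E$ or $\psi$.

Suppose that $\psi\ne0$ and $\|\psi\|_j=O(e^{\gamma_0|j|})$. Choose $n'$ with
$\|\psi\|_{n'}\ne0$. The right side of (\ref{two}) is $O(e^{-\gamma_0N})$, so
for large $|n|$ the minimum is attained at $n$. This is the decay stated in
(A). The theorem on generalized eigenfunctions \cite{Ber} says that, if
$(1+|n|)^{-1}(H-i)^{-1}$ is a Hilbert--Schmidt operator, then for almost every
$E$ with respect to the spectral measure there is a nonzero solution with
$\psi/(1+|n|)$ square summable. On the lattice the condition holds
automatically. All these solutions decay exponentially, so the spectral measure
is carried by the eigenvalues. This proves (A).

For the dynamics, let $\psi_\alpha$ be an orthonormal basis of eigenfunctions.
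For sites in slices $n$ and $n'$,
\begin{equation}
\sup_t|(e^{-itH})_{{\bf r}{\bf r}'}|\le
Q(n,n')\equiv\sum_\alpha\|\psi_\alpha\|_n\|\psi_\alpha\|_{n'},
\qquad\sum_\alpha\|\psi_\alpha\|_I^2=m|I| .
\end{equation}
We apply (\ref{two}) to the smaller factor of each term and use the Schwarz
inequality. This gives $Q\le2m\sqrt{2N+1}\,e^{-2\gamma_0N}$, which proves (B).
To obtain (\ref{dyn}), take any $q\ge100$, put $\ell=\lfloor|n-n'|/4\rfloor$,
and consider the window extending $\ell$ slices beyond $n$ and $n'$. If it is
regular, then by (R) one of the two slices is good at each eigenvalue, and in
the same way $Q\le2m\sqrt{2\ell+1}\,\ell^{-q/2}$. Otherwise we use $Q\le m$ and
(\ref{irr}). Thus $\langle Q\rangle\le C\ell^{24-q/2}$. Since $q$ is arbitrary,
the proof is complete.

The tight-binding approximation is not needed for exponential localization.
Let $H=-d^2/dx^2+U(x)$ on a line that stays a positive distance from the
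dipoles, and fix $E_*>0$. We show that the decay statement in (A) holds for all
$E\le E_*$, with $\gamma_0$ depending on $E_*$. The slices are now unit
segments, the norms are $L^2$ norms, and $H_I$ has Dirichlet boundary
conditions. Three points in the proof change.

First, on a slice $\sup|U_B|\le\int(|U_B|+|U_B'|)\,dx$, and $U_B'$ also obeys
(\ref{tail}). By convexity of the exponential, (\ref{tail}) holds for the
supremum over a slice. The proofs of (\ref{bar}) and (\ref{many}) then apply
unchanged. Also $U(x)=O(\ln|x|)$ with probability one, so $H$ is essentially
self-adjoint. The equation $\phi''=(U-i)\phi-(H-i)\phi$ shows that the
resolvent maps $L^2$ into the Sobolev space $H^2$ of slice $n$ with norm
$O(\ln|n|)$. This gives the Hilbert--Schmidt condition.

Second, we take $h=E_*+1$ and add to (i) the condition $|U|\le\ell$ (with
$\ell-1$ and $\ell-2$ in the two strengthened versions). In (ii) we compare
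only the lowest $\ell^2$ levels of each interval. The proof of (\ref{res})
treats one pair of levels at a time, so (\ref{irr}) is preserved. For the
intervals $I\subset\Lambda$ used in (R), the remaining levels exceed
$[\pi\ell^2/(2\ell+1)]^2-\ell>E_*+1$.

Third, on a positive barrier $y=|\psi|^2$ obeys $y''\ge2|\psi'|^2+2y$. Hence
$y(x+t)+y(x-t)\ge2y(x)\cosh(\sqrt2\,t)$ there. Integration over $t$ gives
$y(x)\le C4^{-s}\|\psi\|_\Lambda^2$ for $|x-n_\pm|\le1$. Integration of
$y''\ge2|\psi'|^2$ against a smooth bump gives the same bound for
$\|\psi'\|^2_{n_\pm}$. We include the slices $n_\pm$ in $I$ and define $\psi_I$
by cutting $\psi$ off smoothly inside them. Then
$\|(H_I-E)\psi_I\|\le C\ell^{-2q}\|\psi\|_\Lambda$, which replaces
(\ref{quasi}). The rest of the proof of (A) is the same. Taking
$E_*=1,2,\dots$, we conclude that the whole spectrum of the continuous wire is
pure point, with exponentially decaying eigenfunctions.

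We return to the chain of \cite{FS},
\begin{equation}\label{chain}
\psi_{n+1}+\psi_{n-1}+U(n)\psi_n=E\psi_n ,
\end{equation}
with a Poisson gas of isotropic dipoles of modulus $d$ and density $\rho$
outside a tube of diameter $d_0$. The variance of the potential is
$\epsilon_0^2=2\pi^2d^2\rho/(3d_0)$. The inverse localization length, defined
as the Lyapunov exponent, is given by the Thouless formula \cite{Th,CL}
\begin{equation}\label{thouless}
l^{-1}(E)=\int\ln|E-E'|\,d\nu(E'),
\end{equation}
where $\nu$ is the density of states. Statement (A) implies
$l^{-1}(E)\ge\gamma_0$ at every energy. Otherwise all solutions at that energy
would grow more slowly than $e^{\gamma_0|n|}$ and would therefore decay, in
contradiction with the constancy of the Wronskian.

To second order $l^{-1}=\epsilon_0^2\phi(\mu)/(8\sin^2\mu)$, where
$E=2\cos\mu$ and $\phi(\mu)$ is the Fourier component of the normalized
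correlator at wave number $2\mu$. Inside the band $\phi(\mu)\to0$ as
$d_0\to\infty$ \cite{FS}. The exact limit at fixed $\epsilon_0$ and $\rho$ is
different:
\begin{equation}\label{limit}
\lim_{d_0\to\infty}l^{-1}(E)=\int_{|E-u|>2}
{\rm arccosh}\frac{|E-u|}2\;
\frac{e^{-u^2/2\epsilon_0^2}}{\sqrt{2\pi}\,\epsilon_0}\,du>0,
\end{equation}
uniformly on bounded intervals of energy. Averages of this type are known for
slowly varying deterministic potentials \cite{SZ}.

To prove (\ref{limit}), note that $d\propto\sqrt{d_0}$. One dipole contributes
at most $4d/d_0^2\to0$ to the potential, and the cumulant of $U(0)$ of order
$k\ge3$ has modulus at most $\epsilon_0^2(4d/d_0^2)^{k-2}$. Also
$\langle[U(n)-U(0)]^2\rangle\le Cn^2\epsilon_0^2/d_0^2$. Hence all joint
moments of the $U(n)$ tend to those of a constant Gaussian potential $u$. The
moments $\langle(H^k)_{00}\rangle$ of $\nu$ then tend to those of the free
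density of states $\nu_0$ convolved with the Gaussian. This measure is
determined by its moments, so $\nu$ converges to it weakly. The integral
$\int\ln|E-E'|\,d\nu_0(E')$ equals ${\rm arccosh}(|E|/2)$ for $|E|>2$ and zero
otherwise. Thus (\ref{limit}) follows if we may pass to the limit in
(\ref{thouless}). Large $E'$ cause no difficulty, since the second moment of
$\nu$ is $2+\epsilon_0^2$. It remains to control the singularity at $E'=E$
uniformly in $d_0\ge1$.

Take $R\ge d_0$ and the interval $I=\{|n|\le R/10\}$. Consider the dipoles
within $R/10$ of the point $R{\bf e}_3$ whose axes are within $30^\circ$ of
${\bf e}_3$. Their number is a Poisson variable with mean $cR^3$. Fix
everything except their signs. Turning one of them from down to up raises every
level of $H_I$ by at least $cd/R^2$. Among the sets of upturned dipoles for
which a given level lies within $\varepsilon$ of $E$, a nested sequence can
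therefore have at most $1+C\varepsilon R^2/d$ members. By removing the minimal
sets repeatedly, we split these sets into at most that many families, to each
of which (\ref{sperner}) applies \cite{Erdos}. Cutting the chain into copies of
$I$ is a perturbation of rank two per copy. Hence
\begin{equation}\label{holder}
\nu\big((E-\varepsilon,E+\varepsilon)\big)
\le\frac CR+\frac C{R^{3/2}}\Big(1+\frac{\varepsilon R^2}{\sqrt{d_0}}\Big)
\le C\varepsilon^{2/3},\qquad0<\varepsilon\le1,
\end{equation}
where we have chosen $R=d_0\varepsilon^{-2/3}$. The constant does not depend on
$d_0$ or $E$. The region $|E'-E|<\varepsilon$ thus contributes only
$O(\varepsilon^{2/3}|\ln\varepsilon|)$ to (\ref{thouless}), and (\ref{limit})
is proved.

For $|E|<2$ and $\epsilon_0\to0$ the integral (\ref{limit}) is dominated by its
end points, where ${\rm arccosh}(1+x/2)\simeq\sqrt x$. This gives
\begin{equation}
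\lim_{d_0\to\infty}l^{-1}(E)\simeq\sum_\pm
\frac{\epsilon_0^2}{[2(2\pm E)]^{3/2}}
\exp\left[-\frac{(2\pm E)^2}{2\epsilon_0^2}\right].
\end{equation}
The expression vanishes to all orders in $\epsilon_0$. It comes from the rare
places where the potential moves the band edge past the energy of the electron.
The localization length therefore saturates at large $d_0$.

We conclude that dipole disorder gives no mobility edge in a wire. It also
removes any mobility edge that a specially designed bounded potential might
have, since such a potential can be included in $H_0$. The constant $\gamma_0$
in our proof is only a lower bound, and is far from optimal at weak disorder.
The result covers strips of any finite width, but not an infinite film. There a
barrier must surround the electron, and (\ref{bar}) is too weak to provide one.
Pure point spectrum in 2D at every disorder has recently been announced for
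independent, uniformly distributed site energies \cite{2D}. For a film with
dipole disorder we leave the question open.

\end{document}
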